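# A short energy proof of the mean-field limit for the stochastic induction equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butori and Luongo proved that the three-dimensional induction equation, driven by a small-scale velocity field that is white in time, converges at an explicit rate to a mean-field equation with alpha and beta effects. We give a short, self-contained proof of their full theorem. It uses only the energy inequality for the heat equation, the Itô isometry and Grönwall's lemma. It also gives better rates and includes the second moment.

## 1. The theorem

### Setting

Give $\mathbb T^3=\mathbb R^3/(2\pi\mathbb Z)^3$ its normalised measure. Write
$$f=\sum_h \hat f_h e^{ih\cdot x},\qquad \|f\|_s^2=\sum_{h\neq0}|h|^{2s}|\hat f_h|^2 .$$
Let $\mathbf H^s$ be the space of real, mean-zero, divergence-free fields with $\|F\|_s<\infty$, and let $\mathbf L^2=\mathbf H^0$. We write $F^3$ for the third component of $F$, and set $v^\perp=(-v_2,v_1,0)$ and $\Pi=\operatorname{diag}(1,1,0)$. Dot and tensor products are bilinear.

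The model is that of [BL]. Fix $T,\eta,C_1,C_2,C_V>0$ and $\rho\in[-1,1]$. For $k\in\mathbb Z^3\setminus\{0\}$ and $j=1,2$, let $W^{k,j}$ be complex Brownian motions with $W^{-k,j}=\overline{W^{k,j}}$ and
$$[W^{k,j},\overline{W^{l,j'}}]_t=\begin{cases}2t& k=l,\ j=j',\\ 2\rho t& k=l,\ k_3=0,\ j\ne j',\\ 0&\text{otherwise.}\end{cases}$$
For $k_3\neq 0$, choose a real orthonormal basis $a_{k,1},a_{k,2}$ of the plane orthogonal to $k$, with $a_{-k,j}=a_{k,j}$. The noise is the real divergence-free field
$$W^n=\sum_{n\le|k|\le2n}w_k\,e^{ik\cdot x},\qquad
w_k=\begin{cases}\dfrac{i\,k^\perp W^{k,1}}{C_1|k|^{1+\alpha/2}}+\dfrac{e_3W^{k,2}}{C_2|k|^{\beta/2}}& k_3=0,\\[3mm] \dfrac{a_{k,1}W^{k,1}+a_{k,2}W^{k,2}}{C_V|k|^{\gamma/2}}& k_3\ne0.\end{cases}$$
Sums over $k$ will always be restricted to this shell. Put
$$\eta_T=\frac{\pi\log2}{C_1^2},\qquad \eta_{\rm iso}=\frac{8\pi\log 2}{3C_V^2},\qquad A=\frac{2\pi\rho\log2}{C_1C_2},\qquad m=\min(\alpha,\beta,\gamma).$$
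The three regimes of [BL] are as follows.

- **(H), helical:** $\alpha\ge2$, $\beta>2$, $\gamma>3$, $\alpha+\beta=6$, and $2\eta_T<\eta$ if $\alpha=2$.
- **(P), perturbed 2D:** the subcase $\alpha=2$, $\beta=4$, $\gamma\ge5$ of (H).
- **(I), isotropic:** $\alpha=\beta=\gamma=3$, $C_1=C_2=C_V$, and $\eta_{\rm iso}<\eta$.

Define a matrix $K$ and an exponent $\chi\in(0,1]$ by this table.

| Regime | $K$ | $\chi$ |
|---|---|---|
| (H), $\alpha>2$ | $0$ | $\min(\alpha-2,\beta-2,\gamma-3)$ |
| (H), $\alpha=2$ | $\eta_T\Pi$ | $\min(1,\gamma-3)$ |
| (I) | $\eta_{\rm iso}I$ | $1$ |

Let $\mathcal L_vF=v\cdot\nabla F-F\cdot\nabla v$, which equals $\operatorname{curl}(F\times v)$ for divergence-free fields. The stochastic induction equation is
$$dB^n=\eta\Delta B^n\,dt+\mathcal L_{\circ dW^n}B^n,\qquad B_0^n\in\mathbf L^2. \tag{1}$$
The mean-field equation is
$$\partial_t\bar B=L\bar B,\qquad LF=\eta\Delta F+\operatorname{div}(K\nabla F)+A\operatorname{curl}(\Pi F),\qquad \bar B_0\in\mathbf H^{-1}. \tag{2}$$
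The initial data are deterministic, and $\operatorname{div}(K\nabla\,\cdot)$ acts componentwise.

As in [BL], $B^n$ is the adapted, weakly continuous, $\mathbf L^2$-valued weak solution of the Itô form of (1), with
$$\mathbb E\sup_{t\le T}\|B^n_t\|_0^2+\mathbb E\int_0^T\|B^n_t\|_1^2\,dt<\infty .$$
Existence and uniqueness for fixed $n$ are classical [KR]. We take no bound that is uniform in $n$ from that theory. Equation (2) is a linear ODE for each Fourier coefficient, and its solution lies in $C([0,T];\mathbf H^{-1})$. Throughout, $D=B^n-\bar B$.

### The known result

**Theorem A** (Butori–Luongo [BL, Theorem 2.17]). *Assume (H) or (I), and let $B_0^n\rightharpoonup\bar B_0$ in $\mathbf H^{-1}$. For $\kappa\in[1,2)$ and $0<\delta<\theta<2$,*
$$\sup_{t\le T}\mathbb E\|D_t\|_{-1-\theta}^\kappa\le C\Big(n^{-\kappa\theta\chi/2}+n^{-\frac{\kappa m(\theta-\delta)}{6+\delta}}+\|D_0\|^\kappa_{-1-\theta}\Big), \tag{3}$$
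*and in case (I) the first term can be omitted. If (P) holds and also $B_0^{n,3}\rightharpoonup \bar B_0^3$ in $L^2$, then for $\vartheta\in(\theta,3/2]$,*
$$\sup_{t\le T}\mathbb E\|D^3_t\|_{-\vartheta}^\kappa\le C\Big(n^{-\frac{\kappa(\vartheta-\theta)(\theta-\delta)}{6+\delta}}+\|D_0^3\|_{-\vartheta}^\kappa+\frac{n^{-\kappa\theta/2}+\|D_0\|^\kappa_{-1-\theta}}{(\vartheta-\theta)^\kappa}\Big). \tag{4}$$
*The constants do not depend on $n$, and both right-hand sides tend to zero.*

Scaling limits of this kind began with Galeati [G]. Flandoli, Galeati and Luo [FGL] obtained rates by a semigroup method. Stretching was treated in nearly two-dimensional settings in [FL, BFL]. Later work on transport-stretching noise, such as [BFLT, ABL], concerns other scalings or other equations. I know of no proof of Theorem A other than the original one.

### What is new

Set
$$\mathcal E_s(X)=\sup_{t\le T}\mathbb E\|X_t\|_s^2+\int_0^T\mathbb E\|X_t\|_{s+1}^2\,dt .$$
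From now on, constants implied by $\lesssim$ depend only on $T,\eta,\rho,\alpha,\beta,\gamma,C_1,C_2,C_V$.

**Theorem 1.** *Assume (H) or (I). For all $n\ge1$ and $\theta\in[0,2]$,*
$$\mathcal E_{-1-\theta}(D)\lesssim\|D_0\|_{-1-\theta}^2+\big(n^{-2\chi}+n^{-m\theta/2}\big)\|B_0^n\|_{-1}^2. \tag{5}$$
*If (P) holds and $\bar B_0^3\in L^2$, then also*
$$\mathcal E_{-\theta}(D^3)\lesssim\|D_0^3\|^2_{-\theta}+\|D_0\|_{-1-\theta}^2+n^{-\theta}\big(\|B_0^n\|_{-1}^2+\|B_0^{n,3}\|_0^2\big). \tag{6}$$

This allows $\kappa=2$, improves the exponents, removes the loss $\delta$, and adds a time-integrated bound with one more derivative.

**Theorem 1 implies Theorem A.** Weakly convergent sequences are bounded. By Jensen's inequality and (5), the left side of (3) is therefore at most a constant times
$$n^{-\kappa\chi}+n^{-\kappa m\theta/4}+\|D_0\|_{-1-\theta}^\kappa .$$
We have $\chi\ge\theta\chi/2$ and $\theta/4\ge(\theta-\delta)/(6+\delta)$. In case (I) we also have $\chi=1\ge3(\theta-\delta)/(6+\delta)$. This gives (3) in both forms.

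For (4), apply (6) with $\vartheta$ in place of $\theta$. Then use Jensen's inequality and
$$n^{-\vartheta}\le n^{-\theta},\qquad \|D_0\|_{-1-\vartheta}\le\|D_0\|_{-1-\theta},\qquad \vartheta-\theta\le 3/2 .$$
The initial errors in (3) and (4) tend to zero by compactness of the Sobolev embeddings. ∎

The main contribution is the proof. After its a priori estimates, [BL] passes to mild formulations and proves a weighted lattice estimate by splitting frequency space into three regions. It then bounds two stochastic convolutions in two norms each and interpolates. Finally it compares semigroups through an intermediate PDE and applies a singular Grönwall lemma. These are Lemmas 2.1–2.3 and statements 4.4–4.10 there.

None of these steps is needed here. We apply the energy inequality to the error $D$, directly in the norm of the theorem. The noise contributes only its quadratic variation, which is small by the inequality $y^{\theta/2}\le1+y$. This requires only time-integrated a priori bounds, so the maximal estimates of [BL] are not needed either.

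**Credit.** The idea of bounding $B^n$ in $\mathbf H^{-1}$, and then $B^{n,3}$ in $L^2$, is from [BL, Proposition 3.4]. Steps 1 and 3 below reprove the parts we need. That the martingale is small when the noise spectrum is small in $\ell^\infty$ is the mechanism of [G, FGL]. Second moments of individual Fourier modes are used for scalars in [G, LTZ]. A simplified stochastic convolution estimate, which combines Itô's formula with the mild form and interpolation, appears in [AKT]. Lemma 2 is standard.

## 2. The Itô form and its coefficients

Since $\alpha+\beta=6$ in every regime, the matrix of brackets of $w_k$ with $\overline{w_l}$ is $2t\,\delta_{kl}R_k$, where
$$R_k=\begin{cases}\dfrac{k^\perp\otimes k^\perp}{C_1^2|k|^{\alpha+2}}+\dfrac{e_3\otimes e_3}{C_2^2|k|^\beta}+\dfrac{i\rho\,(k^\perp\otimes e_3-e_3\otimes k^\perp)}{C_1C_2|k|^4}&k_3=0,\\[3mm] \dfrac{I-k\otimes k/|k|^2}{C_V^2|k|^\gamma}&k_3\neq0.\end{cases}$$
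Put
$$K_n=\sum_kR_k,\qquad A_n=\frac{\rho}{C_1C_2}\sum_{k_3=0}|k|^{-2}.$$
The matrix $K_n$ is real, symmetric and nonnegative, because $R_k\ge0$ and $R_{-k}=\overline{R_k}$. By lattice symmetry, in a sum with a radial weight we may replace $k\otimes k/|k|^2$ by $I/3$. In such a sum over $k_3=0$, we may replace either $k\otimes k/|k|^2$ or $k^\perp\otimes k^\perp/|k|^2$ by $\Pi/2$.

**The corrector.** For $u,f\in\mathbb C^3$ with $u\cdot k=0$,
$$\mathcal L_{ue^{ik\cdot x}}(fe^{ih\cdot x})=i\big[(u\cdot h)f-(f\cdot k)u\big]e^{i(h+k)\cdot x}. \tag{7}$$
Applying this twice gives, with $R=u\otimes\bar u$,
$$\mathcal L_{\bar ue^{-ik\cdot x}}\mathcal L_{ue^{ik\cdot x}}(fe^{ih\cdot x})=\big[-(h\cdot Rh)f+(f\cdot k)(R-\bar R)h\big]e^{ih\cdot x}.$$
The Stratonovich correction $\frac12\mathcal L_{dW^n}\mathcal L_{dW^n}$ is obtained by putting $R=R_k\,dt$ and summing over $k$. For $k_3=0$ we have $(k^\perp\otimes e_3-e_3\otimes k^\perp)h=h\times k$. So the corrector sends $fe^{ih\cdot x}$ to $e^{ih\cdot x}$ times
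$$-(h\cdot K_nh)f+\frac{2i\rho}{C_1C_2}\,h\times\sum_{k_3=0}\frac{(f\cdot k)k}{|k|^4}=-(h\cdot K_nh)f+iA_n\,h\times\Pi f .$$
Let $L_n$ be the operator in (2) with $K_n,A_n$ in place of $K,A$. Writing $B=B^n$ and $W=W^n$ from now on, the Itô form of (1) is
$$dB=L_nB\,dt+dM,\qquad M_t=\int_0^t\mathcal L_{dW}B=\operatorname{curl}\int_0^tB\times dW. \tag{8}$$

We need three facts about the coefficients.

**(a)** *$|K_n-K|+|A_n-A|\lesssim n^{-\chi}$.*

The shell contains $O(n^3)$ lattice points, of which $O(n^2)$ have $k_3=0$. Hence
$$K_n=\frac{\Pi}{2C_1^2}\sum_{k_3=0}|k|^{-\alpha}+O(n^{2-\beta}+n^{3-\gamma})\ \text{ in (H)},\qquad K_n=\frac{2I}{3C_V^2}\sum_k|k|^{-3}\ \text{ in (I)}.$$
The first sum is $O(n^{2-\alpha})$. Comparison of Riemann sums with integrals gives
$$\sum_{k_3=0}|k|^{-2}=2\pi\log2+O(n^{-1}),\qquad \sum_k|k|^{-3}=4\pi\log2+O(n^{-1}),$$
and (a) follows.

**(b)** *The numbers $q_k=\operatorname{tr}R_k$ satisfy*
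$$\sum_kq_k\lesssim1,\qquad \max_kq_k\lesssim n^{-m}. \tag{9}$$
*In case (P), so do the numbers $q_k=|k|^2R_k^{33}$.*

This follows from the same count of lattice points. In case (P) we have $m=2$, and $|k|^2R_k^{33}$ is $O(n^{-2})$ for $k_3=0$ and $O(n^{-3})$ otherwise.

**(c)** *If $\lambda$ is the least eigenvalue of $K$, then $\varepsilon_0:=\eta+2\lambda-\operatorname{tr}K$ lies in $(0,\eta]$.*

In the three rows of the table, $\varepsilon_0$ equals $\eta$, $\eta-2\eta_T$ and $\eta-\eta_{\rm iso}$.

## 2. Two lemmas

We omit the differential in ordinary time integrals.

**Lemma 2 (energy inequality).** *Let $S$ be a real nonnegative symmetric matrix. Suppose a scalar or vector process $X$, with $X_0$ deterministic, satisfies*
$$dX=\big(\eta\Delta X+\operatorname{div}(S\nabla X)+G\big)dt+dN$$
*in each Fourier mode. Here $G$ is progressive, and each $\hat N_h$ is a continuous square-integrable martingale starting at zero. Then for $s\in\mathbb R$ and $0<\varepsilon\le\eta$,*
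$$\mathbb E\|X_t\|_s^2+\int_0^t\mathbb E\Big[(2\eta-\varepsilon)\|X\|_{s+1}^2+2\|S^{1/2}\nabla X\|_s^2\Big]\le\|X_0\|_s^2+\frac1\varepsilon\int_0^t\mathbb E\|G\|_{s-1}^2+\mathbb E\|N_t\|_s^2 .$$

*Proof.* Fix $h\ne0$. Itô's formula and $2|\hat X_h||\hat G_h|\le\varepsilon|h|^2|\hat X_h|^2+\varepsilon^{-1}|h|^{-2}|\hat G_h|^2$ give
$$|\hat X_h(t)|^2+\big((2\eta-\varepsilon)|h|^2+2h\cdot Sh\big)\int_0^t|\hat X_h|^2\le|\hat X_h(0)|^2+\int_0^t\frac{|\hat G_h|^2}{\varepsilon|h|^2}+[\hat N_h]_t+Y_t .$$
Here $Y$ is a local martingale starting at zero, and the total quadratic variation $[\hat N_h]_t$ has mean $\mathbb E|\hat N_h(t)|^2$. Take expectations, using localisation and Fatou's lemma. Multiply by $|h|^{2s}$ and sum over $h\neq0$. All terms are nonnegative, so no regularity of $X$ is needed. ∎

**Lemma 3 (the noise is small in negative norms).** *Let $V$ be a component of $W$ or, in case (P), a component of $\nabla W^3$. Let $f\in L^2(\Omega\times[0,T]\times\mathbb T^3)$ be a progressive scalar process with zero spatial mean. For $\theta\in[0,2]$,*
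$$\mathbb E\Big\|\int_0^tf\,dV\Big\|_{-\theta}^2\lesssim n^{-m\theta/2}\int_0^t\mathbb E\|f\|_0^2 .$$

*Proof.* We have $[\hat V_k,\overline{\hat V_l}]_t=\delta_{kl}\,q_kt$, where $q_k=2R_k^{jj}$ or $q_k=2k_j^2R_k^{33}$ on the shell, and $q_k=0$ outside it. By (b), these numbers satisfy (9). The $h$-th Fourier coefficient of the integral is $\sum_k\int_0^t\hat f_{h-k}\,d\hat V_k$. The Itô isometry gives
$$\mathbb E\Big\|\int_0^tf\,dV\Big\|_{-\theta}^2=\int_0^t\sum_l\mathbb E|\hat f_l|^2\sum_{h\ne0}q_{h-l}|h|^{-2\theta}.$$
Apply $y^{\theta/2}\le1+y$ with $y=n^m|h|^{-4}$. For every $l$,
$$\sum_{h\ne0}q_{h-l}|h|^{-2\theta}\le n^{-m\theta/2}\Big(\sum_kq_k+n^m\max_kq_k\sum_{h\ne0}|h|^{-4}\Big)\lesssim n^{-m\theta/2}.\qquad∎$$

## 4. Proof of Theorem 1

We apply Lemma 2 to $B$, $D$, $B^3$ and $D^3$, in that order. Every term that we absorb or pass to Grönwall's lemma is finite by the definition of a solution.

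### Step 1. The field

We show that
$$\int_0^T\mathbb E\|B\|_0^2\lesssim\|B_0\|_{-1}^2. \tag{10}$$
Let $\lambda_n$ be the least eigenvalue of $K_n$. For each $x$, the process $W(x)$ is a Brownian motion in $\mathbb R^3$ with covariance $2K_n$. Since $|b\times w|^2=|b|^2|w|^2-(b\cdot w)^2$, the Itô isometry gives
$$\mathbb E\|M_t\|_{-1}^2\le\mathbb E\Big\|\int_0^tB\times dW\Big\|_{L^2}^2\le2(\operatorname{tr}K_n-\lambda_n)\int_0^t\mathbb E\|B\|_0^2 .$$
Apply Lemma 2 to (8) with $s=-1$, $S=K_n$, $\varepsilon=\varepsilon_0$ and $G=A_n\operatorname{curl}\Pi B$. We have $\|G\|_{-2}\le|A_n|\|B\|_{-1}$ and $\|K_n^{1/2}\nabla B\|_{-1}^2\ge\lambda_n\|B\|_0^2$. Therefore
$$\mathbb E\|B_t\|_{-1}^2+\big[2(\eta+2\lambda_n-\operatorname{tr}K_n)-\varepsilon_0\big]\int_0^t\mathbb E\|B\|_0^2\le\|B_0\|_{-1}^2+\frac{A_n^2}{\varepsilon_0}\int_0^t\mathbb E\|B\|_{-1}^2 .$$
By (a) and (c), the square bracket tends to $\varepsilon_0>0$. Grönwall's lemma proves (10) for all $n\ge n_0$, where $n_0$ depends only on the parameters.

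For the finitely many $n<n_0$, constants $c_n$ depending on $n$ are harmless. By (7) and the isometry,
$$\mathbb E\|M_t\|_{-1}^2\le2\int_0^t\sum_{h\neq0}\mathbb E|\hat B_h|^2\sum_{k\ne-h}\frac{h\cdot R_kh+c_n|h|}{|h+k|^2}.$$
Since $|k|\le 2n$, the inner sum is at most $h\cdot K_nh/|h|^2+c_n/|h|$, after enlarging $c_n$. Young's inequality gives
$$\mathbb E\|M_t\|_{-1}^2\le\int_0^t\mathbb E\Big[2\|K_n^{1/2}\nabla B\|_{-1}^2+\frac\eta2\|B\|_0^2+c_n\|B\|_{-1}^2\Big].$$
Lemma 2 with $\varepsilon=\eta$ absorbs the first two terms, and Grönwall's lemma again gives (10).

### Step 2. The error

Subtracting (2) from (8) gives
$$dD=\big(\eta\Delta D+\operatorname{div}(K\nabla D)+G\big)dt+dM,\qquad G=A\operatorname{curl}\Pi D+(L_n-L)B. \tag{11}$$
By (a),
$$\|G\|_{-2-\theta}\lesssim\|D\|_{-1-\theta}+n^{-\chi}\|B\|_0 .$$
By Lemma 3, applied to each product in $B\times dW$,
$$\mathbb E\|M_t\|^2_{-1-\theta}\le\mathbb E\Big\|\int_0^tB\times dW\Big\|^2_{-\theta}\lesssim n^{-m\theta/2}\int_0^t\mathbb E\|B\|_0^2 .$$
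Lemma 2 with $s=-1-\theta$, $S=K$ and $\varepsilon=\eta$, together with (10), now gives
$$\mathbb E\|D_t\|_{-1-\theta}^2+\int_0^t\mathbb E\|D\|_{-\theta}^2\lesssim\|D_0\|^2_{-1-\theta}+\big(n^{-2\chi}+n^{-m\theta/2}\big)\|B_0\|_{-1}^2+\int_0^t\mathbb E\|D\|_{-1-\theta}^2 .$$
Grönwall's lemma proves (5).

### Step 3. The third component of the field

From now on assume (P), so that $m=2$ and $\chi=1$. The third component of $M$ is
$$M^3_t=\int_0^t\nabla B^3\cdot dW-\int_0^tB\cdot d(\nabla W^3)=:U_t-Z_t. \tag{12}$$
The isometry at each point $x$, and Lemma 3 with $\theta=0$, give
$$\mathbb E\|U_t\|_0^2\le2\int_0^t\mathbb E\|K_n^{1/2}\nabla B^3\|_0^2,\qquad \mathbb E\|Z_t\|_0^2\lesssim\int_0^t\mathbb E\|B\|_0^2 .$$
Fix $\tau>0$ with $2\tau K_n\le\frac\eta2I$ for all $n$. From $(x+y)^2\le(1+\tau)x^2+(1+\tau^{-1})y^2$ we get
$$\mathbb E\|M_t^3\|_0^2\le\int_0^t\mathbb E\Big[2\|K_n^{1/2}\nabla B^3\|_0^2+\frac\eta2\|B^3\|_1^2+C\|B\|_0^2\Big],$$
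with $C$ depending only on the parameters.

Apply Lemma 2 to the third component of (8), with $s=0$, $S=K_n$ and $\varepsilon=\eta$. The first two terms above are absorbed, and the forcing satisfies $\|A_n(\operatorname{curl}\Pi B)^3\|_{-1}\lesssim\|B\|_0$. With (10), we obtain
$$\int_0^T\mathbb E\big[\|B^3\|_1^2+\|B\|_0^2\big]\lesssim\|B_0^3\|_0^2+\|B_0\|_{-1}^2. \tag{13}$$

### Step 4. The third component of the error

The second-order part of $L_n-L$ acts componentwise. So by (a), the forcing in (11) satisfies
$$\|G^3\|_{-1-\theta}\lesssim\|D\|_{-\theta}+n^{-1}\big(\|B^3\|_1+\|B\|_0\big).$$
Lemma 3, applied to both integrals in (12), gives
$$\mathbb E\|M_t^3\|_{-\theta}^2\lesssim n^{-\theta}\int_0^t\mathbb E\big[\|B^3\|_1^2+\|B\|_0^2\big].$$
Apply Lemma 2 to the third component of (11), with $s=-\theta$, $S=K$ and $\varepsilon=\eta$. Since $n^{-2}\le n^{-\theta}$,
$$\mathcal E_{-\theta}(D^3)\lesssim\|D_0^3\|_{-\theta}^2+\int_0^T\mathbb E\|D\|_{-\theta}^2+n^{-\theta}\int_0^T\mathbb E\big[\|B^3\|_1^2+\|B\|_0^2\big].$$
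The first integral is bounded by (5), and the second by (13). This proves (6), and completes the proofs of Theorem 1 and Theorem A. ∎
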